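\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\avint}{-\!\!\!\!\!\!\int}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}(-\Delta)}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}

\title{On the essential spectrum of the Laplacian and lower bounds of the Ricci curvature in the mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the essential spectrum of a complete $n$-dimensional manifold of infinite volume contains $[-(n-1)^2K/4,\infty)$ if its Ricci curvature is at least $(n-1)K\le0$ in the mean at infinity and its volume grows at exponential rate at least $(n-1)\sqrt{-K}$. Nothing is assumed about the cut locus or the speed of convergence. We determine exactly which Orlicz means may be used. We also show that the growth rate cannot be lowered, even under a pointwise curvature bound.
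\end{abstract}

\section{Introduction}

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$. We write $\sigma(-\Delta)$ and $\ess$ for the spectrum and the essential spectrum of its Laplacian on $L^2(M)$. By work of Wang \cite{w} and Lu--Zhou \cite{lz}, both equal $[0,\infty)$ when the Ricci curvature is asymptotically nonnegative. Charalambous and Lu extended this to bounds on the radial Ricci curvature, under a volume condition \cite{cl1}, and to bounds along a sequence of expanding balls \cite{cl2}. A negative lower bound allows gaps \cite{lo,st}. In that case, the most recent result known to us is due to Mari, Ranieri, Sampaio and Vit\'orio:

\begin{thm}[\cite{mrsv}]
Suppose that $\Ric\ge-(n-1)H(r)$, where $r$ is the distance from a point, $H$ is continuous and nonincreasing, and $H-1$ is integrable at infinity. If some end has infinite volume and bottom of the Dirichlet spectrum equal to $(n-1)^2/4$, then $\ess\supset[(n-1)^2/4,\infty)$.
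\end{thm}

Earlier, Kumura \cite{k} had obtained this half-line from a curvature bound that holds only on average, but on an end without cut points on which $\Delta r$ is bounded below. In this paper we reduce both theorems to one averaged curvature condition and one growth condition, and we show that each of the two is optimal.

We first fix the notation. Let $K\le0$ and $c=(n-1)\sqrt{-K}$. Let $U\subset M$ be a point, or a closed domain with compact, nonempty, smooth boundary. Put $r=\mathrm{dist}(U,\cdot)$, $A(a,b)=\{a<r<b\}$ and $h_+=\max\{h,0\}$. The radial and the full curvature deficits are
\[
\rho=\{(n-1)K-\Ric(\nabla r,\nabla r)\}_+,\qquad
\rho_*=\max_{|e|=1}\{(n-1)K-\Ric(e,e)\}_+ .
\]
The first is defined almost everywhere on $M-U$, and $\rho\le\rho_*$. For $f\in C^1([0,\infty))$ we use the measure $d\mu_f=e^{-cr+f(r)}dv_M$ of \cite{k}. A barred integral denotes a mean value.

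A \emph{Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We call it \emph{admissible} if $n=2$, or if $n\ge3$ and
\begin{equation}\label{D}
\int_1^\infty\Big(\frac{t}{\Phi(t)}\Big)^{2/(n-2)}dt<\infty .
\end{equation}
Thus $t^p$ is admissible for $p>n/2$, and also for $p=1$ when $n=2$. For $n\ge3$ and $a\ge0$, the function $t^{n/2}\log^a(e+t)$ is admissible exactly when $a>n/2-1$. Conditions of this type are familiar from Orlicz--Sobolev embeddings \cite{ci}.

\begin{thm}\label{A}
Let $\Phi$ be admissible and let $f'(t)\to0$ as $t\to\infty$. Assume that
\begin{enumerate}
\item $\mu_f(M-U)=\infty$;
\item $\displaystyle\liminf_{t\to\infty}\ \avint_{A(0,t)}\Phi(\rho)\,d\mu_f=0$.
\end{enumerate}
Then $\ess\supset[c^2/4,\infty)$.
\end{thm}

The hypotheses can also be stated without a weight.

\begin{thm}\label{B}
Let $\Phi$ be admissible and put $V(t)=\Vol(A(0,t))$. Assume that
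\begin{enumerate}
\item $V(t)\to\infty$ and $\displaystyle\limsup_{t\to\infty}t^{-1}\log V(t)\ge c$;
\item $\displaystyle\lim_{t\to\infty}\ \avint_{A(0,t)}\Phi(\rho)\,dv_M=0$.
\end{enumerate}
Then $\ess\supset[c^2/4,\infty)$.
\end{thm}

For the full Ricci tensor, an arbitrary sequence of large balls is enough, and the volume may be finite.

\begin{thm}\label{C}
Let $\Phi$ be admissible. Assume that there are balls $B_j=B(x_j,R_j)$ with $R_j\to\infty$ and
\[
\avint_{B_j}\Phi(\rho_*)\,dv_M\to0 .
\]
Then $\inf\ess\le c^2/4$, and equality implies $\ess=[c^2/4,\infty)$. In particular, $\sigma(-\Delta)=[0,\infty)$ if $K=0$.
\end{thm}

Let us compare these statements with the earlier ones. The main theorem of \cite{k} is Theorem~\ref{A} for $\Phi(t)=t^p$, $p>n/2$, under four further hypotheses: the normal exponential map of $\partial U$ is a diffeomorphism onto the end, $\Delta r$ is bounded below, $f''\to0$, and (ii) holds as a limit. The end in Theorem 1.1 has growth rate at least $n-1$ by \cite{b,lw}. Hence Theorem~\ref{B} contains Theorem 1.1, and shows that $H\to1$ suffices there. Theorem~\ref{C} with $K=0$ contains the results of \cite{w,lz,cl2} on the $L^2$ spectrum of functions quoted above. Upper bounds for the bottom of the spectrum like the one in Theorem~\ref{C} go back to Donnelly \cite{d} and, for integral curvature bounds, to Gallot \cite{g}; see also \cite{du}.

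Condition \eqref{D} is necessary as well as sufficient.

\begin{prop}\label{P1}
Let $n\ge3$, and let $\Phi$ be a Young function that is not admissible. Then there are a complete $n$-manifold $M$ and a point $o$ such that $\ess=\emptyset$, $t^{-1}\log\Vol(B(o,t))\to\infty$, and
\[
\lim_{t\to\infty}\ \avint_{B(o,t)}\Phi(\rho_*)\,dv_M=0\qquad\text{for every }K\le0 .
\]
\end{prop}

Thus all three theorems fail for such a $\Phi$, in particular for $t^{n/2}$. For $K<0$, the growth rate in Theorem~\ref{B} cannot be lowered either, even when $\rho_*\equiv0$.

\begin{prop}\label{P2}
\begin{enumerate}
\item For all $n\ge2$ and $\eps,\Lambda>0$ there is a complete $n$-manifold with $\Ric\ge-(n-1)$ and $\liminf_{t\to\infty}t^{-1}\log\Vol(B(o,t))\ge n-1-\eps$ whose spectrum does not contain $[\Lambda,\infty)$.
\item For every $n\ge3$ there is $\lambda_n>0$ such that, for every $\Lambda>0$, there is a complete $n$-manifold with $\Ric\ge-(n-1)$ and $\inf\sigma(-\Delta)=\lambda_n$ whose spectrum does not contain $[\Lambda,\infty)$.
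\end{enumerate}
\end{prop}

Question 2 of \cite{mrsv} asks whether $\Ric\ge-(n-1)$ and $\inf\sigma(-\Delta)=\lambda>0$ force the spectrum to contain a half-line depending only on $n$ and $\lambda$. By (ii), the answer is negative for $n\ge3$. We do not settle it for $n=2$, nor do we decide whether a single such manifold can have infinitely many gaps. Question 1 of \cite{mrsv} is answered in Remark~\ref{Q1}.

\section{Proof}

We derive Theorems \ref{A}--\ref{C} from four lemmas, and then construct the examples.

We use polar coordinates $(r,\theta)$ about $U$, where $\theta$ ranges over the unit sphere or over $\partial U$. Let $\tau(\theta)\in(0,\infty]$ be the cut distance. The region $0<r<\tau(\theta)$ has full measure in $M-U$. On it we write $d\mu_f=m(r,\theta)\,dr\,d\theta$, and $\Delta r$ always means the pointwise Laplacian there. With a prime for $\partial_r$,
\begin{equation}\label{ric}
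\frac{m'}{m}=\Delta r-c+f',\qquad (\Delta r)'+\frac{(\Delta r)^2}{n-1}\le-(n-1)K+\rho .
\end{equation}
The function $\Phi$ is admissible until the end of the proof of Theorem~\ref{C}. We put $\varphi(t)=\Phi(t)/t$, which is continuous and nondecreasing on $(0,\infty)$.

The first two lemmas refine the argument of Petersen--Wei \cite{pw} and its weighted form in \cite{k}. The power used there as a multiplier is replaced by a function adapted to $\Phi$.

\begin{lem}\label{L1}
There is a nondecreasing $G\in C^1([0,\infty))$ with $G(0)=0$ such that $E(s):=s\{sG'(s)-(n-1)G(s)\}$ is nonnegative and, for every $\eps\in(0,1]$,
\[
s\le\eps+C_\eps E(s),\qquad G'(s)\,t\le\tfrac14E(s)+C_\eps\Phi(t)\qquad(s\ge0,\ t\ge\eps^2).
\]
\end{lem}

\begin{proof}
If $n=2$, put $\omega_0=0$. If $n\ge3$, let $\omega_0(s)$ be the length of the interval $\{t>0:\varphi(t)\le s^{n-2}\}$. By Fubini's theorem and \eqref{D},
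\[
\int_1^\infty\frac{\omega_0(s)}{s^3}\,ds=\frac12\int_0^\infty\min\{1,\varphi(t)^{-2/(n-2)}\}\,dt<\infty .
\]
Set $\omega_1(s)=s+\int_s^{s+1}\omega_0$ for $s\ge1$, and $\omega_1(s)=\omega_1(1)s^3$ for $s\le1$. This function is continuous and increasing, and $I=\int_0^\infty\omega_1(s)s^{-3}ds$ is finite. Define $\vartheta>0$ by $(n+1)\vartheta^2I=1/4$, and put
\[
\omega(s)=\omega_1(\vartheta s),\qquad G(s)=s^{n-1}\int_0^s\omega(t)t^{-3}dt .
\]
Then $E(s)=s^{n-2}\omega(s)$, which gives the first inequality. Since $\int_0^\infty\omega t^{-3}dt=\vartheta^2I$ and $\omega(s)s^{-2}\le2\int_s^\infty\omega t^{-3}dt$, we have $G'(s)\le s^{n-2}/4$.

This proves the second inequality when $t\le\omega(s)$. Let $t>\omega(s)$. If $n\ge3$ and $\vartheta s\ge1$, then $t>\omega_0(\vartheta s)$, so $s^{n-2}\le\vartheta^{2-n}\varphi(t)$. In the other cases $s^{n-2}\le\vartheta^{2-n}\le\vartheta^{2-n}\varphi(t)/\varphi(\eps^2)$. Hence $s^{n-2}t\le C_\eps\Phi(t)$.
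\end{proof}

From now on $0\le a$, $a+1\le b<\infty$, and $A=A(a,b)$.

\begin{lem}\label{L2}
If $|f'|\le\eps\le1$ on $[a,b]$, then
\[
\int_{A(a+\frac12,b)}(\Delta r-c)_+d\mu_f\le2(n-1)\eps\,\mu_f(A)+C_\eps\Big\{\mu_f(A(a,a+1))+\int_A\Phi(\rho)\,d\mu_f\Big\},
\]
where $C_\eps$ depends only on $n$, $\Phi$ and $\eps$.
\end{lem}

\begin{proof}
Fix $\theta$, and let $a<r<\min\{b,\tau(\theta)\}$. Let $\chi$ be the indicator of $(a,a+1)$. Put
\[
\beta=\Big\{\frac1{r-a}-(r-a)\Big\}_+,\qquad\gamma=\beta+\eps,\qquad\psi=\frac{\Delta r-c}{n-1}-\gamma .
\]
Then $\beta'+\beta^2\ge-3\chi$. Moreover $\psi<0$ near $r=a$: either $\Delta r$ is bounded there, or $U$ is a point, $a=0$ and $\Delta r=(n-1)/r+O(r)$. Where $\psi>0$, \eqref{ric} gives
\begin{gather*}
\psi'\le\rho-(\gamma+\psi)^2-\beta'\le(\rho-\eps^2)_++3\chi-\psi(\psi+2\gamma),\\
m'/m\le(n-1)(\psi+2\gamma).
\end{gather*}
By Lemma~\ref{L1}, applied with $t=\rho$ when $\rho\ge\eps^2$ and with $t=3$, we obtain there
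\begin{align*}
(G(\psi)m)'&\le m\big[G'(\psi)\{(\rho-\eps^2)_++3\chi\}-(\psi+2\gamma)\{\psi G'(\psi)-(n-1)G(\psi)\}\big]\\
&\le m\big[-\tfrac12E(\psi)+C_\eps(\Phi(\rho)+\chi)\big].
\end{align*}
With $\psi_+$ in place of $\psi$, the resulting inequality holds almost everywhere. The function $G(\psi_+)m$ is locally Lipschitz and nonnegative, and it vanishes near $a$. Integration in $r$ and $\theta$ therefore yields
\[
\int_AE(\psi_+)\,d\mu_f\le2C_\eps\int_A(\Phi(\rho)+\chi)\,d\mu_f .
\]
For $r\ge a+\frac12$ we have $(\Delta r-c)_+\le(n-1)\{2\eps+C_\eps E(\psi_+)+\frac32\chi\}$, and the lemma follows.
\end{proof}

It was observed in \cite{w} that an upper bound for $\Delta r$ controls it in $L^1$, and in \cite{cl1} that $L^1$ errors suffice for bounded test functions. Our test functions, like those of \cite{k}, carry an exponential weight. We handle this by truncating the function against which they are paired.

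\begin{lem}\label{L3}
Suppose that for every $\delta>0$ there are $U,f,a,b$ such that $\mu_f(A)>0$, $|f'|\le\delta$ on $[a,b]$, and
\[
\mu_f(A(a,a+1))\le\delta\mu_f(A),\qquad\int_{A(a+\frac12,b)}(\Delta r-c)_+d\mu_f\le\delta\mu_f(A).
\]
Then $\ess\supset[c^2/4,\infty)$.
\end{lem}

\begin{proof}
Fix $\lambda\ge c^2/4$ and write $\lambda=|\alpha|^2$ with $\alpha=-c/2+is$, $s\in\R$. Let $\delta\le1/10$, and put $\mathbf m=\mu_f(A)$. The constants $C$ below depend only on $\lambda$. Set
\[
\eta_0=\min\{1,(2r-2a-1)_+\},\qquad\eta=\eta_0\min\{1,(b-r)_+\},
\]
and let $D(\theta)$ be the integral of $\{(\eta_0m)'\}_+$ over $a<r<\min\{b,\tau(\theta)\}$. By \eqref{ric} and the hypotheses, $\int D\,d\theta\le4\delta\mathbf m$. Since $\eta_0m\le D(\theta)$ on this interval, we get $\mu_f(A\cap\{\eta\ne1\})\le5\delta\mathbf m$. Note also that $|\eta'|\le3$ and $\{(\eta m)'\}_+\le\{(\eta_0m)'\}_+$.

The function $u=\eta\,e^{\alpha r+f/2}$ is Lipschitz with compact support, and $\|u\|^2\ge\mathbf m/2$. We have $u'=\alpha u+e$, where $\|e\|^2\le C\delta\mathbf m$. Given a nonzero $v\in C_0^\infty(M)$, put $z=v\,e^{-\bar\alpha r-f/2}$. The norms of $z$ and $z'$ in $L^2(A,\mu_f)$ are at most $C\|v\|_{H^1}$, and
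\[
\eta z'\,d\mu_f=u\,(v'-\bar\alpha v-f'v/2)\,dv_M .
\]
Consequently, with the metric extended bilinearly,
\begin{equation}\label{form}
\int_M(\langle\nabla u,\nabla v\rangle-\lambda uv)\,dv_M
=\int_A\Big(ev'+\frac\alpha2f'uv\Big)dv_M+\alpha\int_A\eta z'\,d\mu_f .
\end{equation}
The first integral on the right has modulus at most $C\sqrt{\delta\mathbf m}\,\|v\|_{H^1}$.

For the second, let $\zeta$ be the real or the imaginary part of $z$, and let $\zeta_T$ be its truncation to $[-T,T]$. For $a<t<\min\{b,\tau(\theta)\}$,
\[
\pm\int_a^t\zeta_T'\,\eta m\,dr=\big[(T\pm\zeta_T)\eta m\big]_a^t-\int_a^t(T\pm\zeta_T)(\eta m)'dr\ge-2TD(\theta),
\]
because the boundary term is nonnegative. Also $|\zeta'-\zeta_T'|\le|\zeta||\zeta'|/T$ almost everywhere. Hence
\[
\Big|\int_A\eta\zeta'\,d\mu_f\Big|\le8T\delta\mathbf m+CT^{-1}\|v\|_{H^1}^2 .
\]
Taking $T=\|v\|_{H^1}/\sqrt{\delta\mathbf m}$, we see that \eqref{form} has modulus at most $C\sqrt\delta\,\|u\|\,\|v\|_{H^1}$. By density, this bound holds for all $v\in H^1(M)$.

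If $\lambda\notin\sigma(-\Delta)$, take $v=(-\Delta-\lambda)^{-1}\bar u$. The left side of \eqref{form} then equals $\|u\|^2$, while $\|v\|_{H^1}\le C'\|u\|$ with $C'$ depending only on $M$ and $\lambda$. This is impossible for small $\delta$. Thus $[c^2/4,\infty)\subset\sigma(-\Delta)$. A half-line has no isolated points, so it lies in $\ess$.
\end{proof}

\begin{lem}\label{L4}
Suppose that for every $\eps>0$ there are $U,f,a,b$ such that $\mu_f(A)>0$, $|f'|\le\eps$ on $[a,b]$, and
\begin{equation}\label{F}
\mu_f(A(a,a+1))+\int_A\Phi(\rho)\,d\mu_f\le\eps\,\mu_f(A).
\end{equation}
Then $\ess\supset[c^2/4,\infty)$.
\end{lem}

\begin{proof}
Given $\delta\in(0,1)$, apply Lemma~\ref{L2} with the parameter $\eps_1=\delta/(4n)$ to data satisfying \eqref{F} with $\eps\le\min\{\eps_1,\delta/(2C_{\eps_1})\}$. This gives the hypotheses of Lemma~\ref{L3}.
\end{proof}

\noindent{\it Proof of Theorem \ref{A}.}
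Given $\eps$, fix $a$ such that $|f'|\le\eps$ on $[a,\infty)$. Since $\mu_f(A(0,a+1))<\infty$, conditions (i) and (ii) give \eqref{F} for a suitable large $b$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{B}.}
The case $c=0$ is Theorem~\ref{A} with $f=0$. Let $0<\eps<c$, $f(r)=\eps r$ and $s=c-\eps$. For a function $h\ge0$ put $P_h(t)=\int_{A(0,t)}h\,dv_M$. Then
\begin{equation}\label{parts}
\int_{A(0,t)}h\,e^{-sr}dv_M=e^{-st}P_h(t)+s\int_0^te^{-sr}P_h(r)\,dr .
\end{equation}
With $h=1$, (i) shows that $\mu_f(M-U)=\infty$. By (ii), $P_{\Phi(\rho)}\le\frac\eps2P_1+C$. So \eqref{parts} gives
\[
\int_{A(0,t)}\Phi(\rho)\,d\mu_f\le\frac\eps2\mu_f(A(0,t))+C .
\]
Hence \eqref{F} holds for $a=0$ and large $b$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{C}.}
It suffices to verify the hypothesis of Lemma~\ref{L4} when $\inf\ess\ge c^2/4$, where $\inf\emptyset=\infty$. Put $V_j=\Vol(B_j)$.

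First let $K=0$, and take $f=0$ and $a=0$. If $\liminf\Vol(B(x_j,1))/V_j=0$, we can use $U=\{x_j\}$ and $b=R_j$. Otherwise $\Vol(B(x_j,1))\ge\vartheta V_j$ for some $\vartheta>0$ and all large $j$. Fix an integer $k$, and take points at distances $2,4,\dots,2k$ from $x_j$. For large $j$ their unit balls are disjoint and lie in $B_j$, so one of the points, $y$, has $\Vol(B(y,1))\le V_j/k$. Moreover $B(x_j,1)\subset B(y,2k+1)\subset B_j$ for large $j$. Thus \eqref{F} holds for $U=\{y\}$ and $b=2k+1$, with $\eps=(1/k+o(1))/\vartheta$ as $j\to\infty$.

Now let $K<0$. We may assume that
\begin{equation}\label{esc}
\Vol(B_j\cap\Omega)/V_j\to0\quad\text{for every compact set }\Omega .
\end{equation}
Indeed, otherwise there is a subsequence along which $V_j$ is bounded and $B_j$ contains a point $y_j$ of a fixed compact set. Along it $\int_{B_j}\Phi(\rho_*)\,dv_M\to0$. If the $x_j$ are bounded, then $\rho_*\equiv0$, and we let $\gamma$ be any ray. If not, let $\gamma$ be a ray that is a limit of segments from $y_j$ to $x_j$. Then each ball $B(\gamma(2t),t)$ lies in infinitely many $B_j$. In both cases $\rho_*=0$ on the balls $B(\gamma(2j),j)$. These satisfy \eqref{esc}, and we use them instead.

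Let $0<\eps<c$, $s=c-\eps/2$, $T>1$ and $U=\{x_j\}$. As in Brooks's argument \cite{b}, consider
\[
\phi_j=\min\{1,e^{-s(r-R_j+T)/2}\}\,\min\{1,(R_j-r)_+\}.
\]
By \eqref{esc}, $\phi_j/\sqrt{V_j}\to0$ weakly in $L^2$. The spectral projection of $-\Delta$ for $[0,s^2/4]$ has finite rank, so
\[
\|\nabla\phi_j\|^2\ge\frac{s^2}4\|\phi_j\|^2-o(V_j).
\]
We have $|\nabla\phi_j|=s\phi_j/2$ on $A(R_j-T,R_j-1)$, and $|\nabla\phi_j|^2\le Ce^{-sT}$ on $A(R_j-1,R_j)$. Hence
\[
\Vol(B(x_j,R_j-T))\le Ce^{-sT}V_j\quad\text{for large }j,
\]
with $C$ independent of $T$. Take $a=R_j-T-1$, $b=R_j$ and $f(r)=\eps r+(c-\eps)a$, so that the weight is $e^{-(c-\eps)(r-a)}$. For large $T$, and then large $j$, the left side of \eqref{F} is at most $(Ce^{-sT}+o(1))V_j$, while $\mu_f(A)\ge\frac12e^{-(c-\eps)(T+1)}V_j$. Since $s>c-\eps$, \eqref{F} follows.\qed

\medskip
We turn to Proposition~\ref{P1}. Since $\rho_*$ is largest for $K=0$, we take $K=0$. Thin necks are the usual source of counterexamples at the exponent $n/2$ (see \cite{a}). We need the following version.

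\begin{lem}\label{L5}
Let $n\ge3$, let $\Phi$ be a Young function that is not admissible, and let $0<\gamma\le1$. There are a smooth even function $w>0$ and $t_1\le3\sqrt\gamma$ such that $0\le w'\le1$ on $[0,\infty)$, $w(t)=\gamma+t-t_1$ for $t\ge t_1$, and the metric $dt^2+w^2g_{S^{n-1}}$ on $\R\times S^{n-1}$ satisfies $\int\Phi(\rho_*)\,dv\le C(n)\gamma$.
\end{lem}

\begin{proof}
Let $Q(x)\in[0,\infty]$ be the length of $\{t>0:\varphi(t)\le\gamma x^{2-n}\}$. It is nonincreasing in $x$, and
\[
\int_0^\gamma Q(x)x\,dx=\frac12\int_0^\infty\min\{\gamma^2,(\gamma/\varphi(t))^{2/(n-2)}\}\,dt=\infty .
\]
So there is a nonnegative $q\in C_0^\infty((0,\gamma))$ with $(n-1)q\le Q$ such that $F(x)=\int_x^\gamma2q(s)s\,ds$ satisfies $F(0)>2$. Let $x_0\in(0,\gamma)$ be the largest solution of $F(x)=1+\gamma-x$, and divide $q$ by $F(x_0)\in(1,2)$. Then $I(x)=\int_{x_0}^x2q(s)s\,ds$ satisfies $I(\gamma)=1$ and $I(x)\ge(x-x_0)/2$ on $[x_0,\gamma]$. In particular $q(x_0)>0$.

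Let $w$ solve $w''=q(w)w$ with $w(0)=x_0$ and $w'(0)=0$. Then $(w')^2=I(w)$. So $w$ reaches $\gamma$ at a time $t_1\le2\sqrt{2\gamma}$, and has slope $1$ afterwards. Since $|w'|\le1$, the Ricci curvature is at least $-(n-1)w''/w=-(n-1)q(w)$. Therefore $\Phi(\rho_*)w^{n-1}\le(n-1)\gamma w''$, and $\int_\R w''dt=2$.
\end{proof}

\noindent{\it Proof of Proposition \ref{P1}.}
Let $X$ be $\R^n$ with a metric $ds^2+W(s)^2g_{S^{n-1}}$, where $W'>0$, $W(s)=s$ for $s\le10$, and $W(s)=e^{s^2}$ for large $s$. Then $\Delta s$ has a positive lower bound and tends to infinity. So the bottom of the spectrum of $X$ is positive, and that of $\{s>R\}$ tends to infinity with $R$. Let $X_k$ be $X$ scaled by $1/k$, with radial distance again denoted by $s$.

Start with $P_1=X_1$ and its origin $o$. Given a copy $P_k$ of $X_k$, choose $N_k$ points on its sphere $\{s=1/k\}$. Choose $d_k$, much smaller than $1/k$, so that the balls of radius $2d_k$ about these points are disjoint. Join each point to the origin of a new copy of $X_{k+1}$ by a neck from Lemma~\ref{L5}, with $\gamma+3\sqrt\gamma\le d_k$ and $\int\Phi(\rho_*)\,dv\le2^{-k}/N_k$. Call one of the new copies $P_{k+1}$, and continue. Cutting the resulting manifold $M$ at the middle of each neck divides it into pieces, finitely many in each generation $k$.

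Let $R_k$ be the distance from $o$ to the piece $P_k$. If the $d_k$ are small, every piece of generation $k+1$ is at a distance between $R_k+1/(2k)$ and $R_k+2/k$ from $o$. Hence $R_k\to\infty$ and $M$ is complete. The first piece already has superexponential volume growth.

Let $k$ be large and $R_k+3/k\le t\le R_{k+1}+3/(k+1)$. Then $B(o,t)$ contains the annulus $\{1/(10k)<s<1/(5k)\}$ of each piece of generation $k+1$, so its volume is at least $C^{-1}N_kk^{-n}$. The curved part $\{s>10/j\}$ of a piece of generation $j>k$ is at distance at least $R_{j-1}+9/j>R_k+5/k\ge t$ from $o$. Since $t\le2k+5$, the integral of $\Phi(\rho_*)$ over $B(o,t)$ is thus bounded by a number $C_k$ that depends only on $k$ and $N_1,\dots,N_{k-1}$. Choosing $N_k\ge k^{n+1}C_k$ makes the mean values tend to zero. By \eqref{parts}, they also tend to zero with respect to $\mu_0$, for every $K\le0$.

It remains to show that $\ess=\emptyset$. Let $u\in C_0^\infty(M)$, and consider a piece of generation $k$. Each of its holes is surrounded by a flat annulus $\{d<|x|<2d\}$, with $d=d_k$ or $d_{k-1}$. Let $\Omega$ be the part of the piece outside the inner spheres of these annuli. By the Poincar\'e inequality and scaling, $u|_\Omega$ extends to $X_k$ with Dirichlet integral at most $C(n)\int_\Omega|\nabla u|^2$. So $\int_\Omega u^2\le Ck^{-2}\int_\Omega|\nabla u|^2$.

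Each remaining part of the piece is a warped product of length at most $2d$, whose warping function increases towards the annulus. Integrating along radial lines, we bound $\int u^2$ over this part by $4\int u^2$ over the annulus plus $12d^2\int|\nabla u|^2$ over both. Hence $\int u^2\le Ck^{-2}\int|\nabla u|^2$ on the whole piece.

On the finitely many pieces of generation at most $k$, the same inequality with constant $k^{-2}$ holds if $u$ vanishes on a large enough compact set. The decomposition principle \cite{dl} now gives $\ess=\emptyset$.\qed

\medskip
\noindent{\it Proof of Proposition \ref{P2}.}
We build a tree of identical pieces joined by thin tubes. A periodic modulation of the tubes opens a gap, as in Lott's example \cite{lo}. An approximate symmetry, which is exact for regular metric trees \cite{ns}, keeps the gap from being filled completely.

\smallskip
{\it Step 1: the manifold.}
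Let $d\ge2$, $0<\delta\le1/10$ and $\T=\R^{d-1}/\Z^{d-1}$. Let $L$ be large and put $\ell=\delta L$. All constants below are independent of $L$.

Remove a small ball from the centre of the cube $[0,1]\times[0,1]^{d-1}$. Glue in a compact manifold bounded by a sphere and a copy of $\T$, such as $D^2\times(S^1)^{d-2}$ minus a ball. Extend the metric so that it is the standard product near $\T$. Scale by a constant $R$ so that $\Ric\ge-(d-1)$, and call the result $Y$. Let $\partial_+Y$ be its boundary torus and $\partial_-Y$ the face $\{1\}\times[0,1]^{d-1}$.

For an even integer $k$, the flat manifold
\[
\big([-1,1]\times\R^{d-1}/k\Z^{d-1}\big)\big/\big\{(s,x)\sim(-s,x+\tfrac k2e_1)\big\}
\]
is tiled by $N=k^{d-1}$ unit cubes. Scale it by $R$ and replace each cube by $Y$. We obtain a manifold $Z$ bounded by one torus of side $kR$ and $N$ tori of side $R$. The group $\Gamma=(\Z/k\Z)^{d-1}$ acts on $Z$ by translations, and permutes the small tori simply transitively.

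Let $q(t)=(2+\cos t)/800$. The Mathieu operator $S=-d^2/dt^2+q$ on $L^2(\R)$ has gaps at arbitrarily high energies \cite[XIII.16]{rs}. The interval $[1/30,1/16]$ is forward invariant for the equation $z'=q-z^2$. So $y''=qy$ has a positive solution on $[-\ell,\ell]$ with $1/30\le y'/y\le1/16$.

A \emph{tube} is $[0,T]\times\T$ with the metric $dt^2+e^{2\alpha(t)}dx^2$, where $e^\alpha=R$ near $0$, $e^\alpha=kR$ near $T$, $|\alpha'|\le1$, $|\alpha''|\le1$ and $\alpha''+(\alpha')^2\le1$. Apart from transitions of bounded length, it consists of three consecutive parts:
\begin{itemize}
\item a contracting part of length $\ell$, on which $\alpha'=-(1-\delta)$;
\item a \emph{filter} of length $2\ell$, on which $e^{(d-1)\alpha}$ is a constant multiple of $y^2$, with $t$ measured from the midpoint;
\item an expanding part on which $\alpha'=1-\delta$, whose length $L+O(1)$ is adjusted so that $k$ is an even integer.
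\end{itemize}
The Ricci eigenvalues are $-(d-1)(\alpha''+(\alpha')^2)$ and $-\alpha''-(d-1)(\alpha')^2$, so $\Ric\ge-(d-1)$. On the filter $e^\alpha\le Ce^{-\ell/2}$. We call the middle torus of the filter its \emph{waist}. Note that
\[
T=L+3\ell+O(1),\qquad(1-\delta)(L-\ell)-O(1)\le\log k\le T .
\]

Take the tree in which every vertex has one parent and $N$ children, so that the generations are indexed by $\Z$. Place a copy of $Z$ at each vertex, and join its small tori by tubes to the large tori of its children. This gives a complete manifold $M_L$ with $\Ric\ge-(d-1)$. Every point of a waist is within $T+C$ of each of the $N$ waists that follow it. Hence
\begin{equation}\label{ent}
\liminf_{t\to\infty}\frac{\log\Vol(B(o,t))}t\ge\frac{\log N}{T+C}\ge(d-1)\frac{(1-\delta)^2}{1+3\delta}-o(1)\qquad(L\to\infty).
\end{equation}

Let $\beta(t)$ be a smooth function on the tube that vanishes near its ends, is constant on the filter, and satisfies $|\beta'|+|\beta''|\le C$. Place it on every tube and extend it by zero. Let $H$ be the operator of the form $\int|\nabla u|^2e^\beta dv$ on $L^2(M_L,e^\beta dv)$. Fix a compact interval $J$ of positive length inside a gap of $S$. In Steps 2--4 we show that
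\begin{equation}\label{gap}
J\not\subset\sigma(H)\quad\text{for large }L .
\end{equation}
In those steps the constants may depend on $J$, and $\lambda\in J$.

\smallskip
{\it Step 2: decoupling the nonconstant modes.}
On each filter write $u=u^0+u^\perp$, where $u^0$ is the mean over $\T$. This splitting commutes with $H$, and on $u^0$ the operator $H$ is conjugate to $S$ through multiplication by $y$. For $v$ supported in the filters we therefore have
\begin{equation}\label{filt}
\|v^0\|_{H^1}\le C\|(H-\lambda)v^0\|,\qquad\|v^\perp\|_{H^1}\le Ce^{-\ell/2}\|(H-\lambda)v^\perp\| .
\end{equation}
The first inequality holds because $J$ is disjoint from $\sigma(S)$. The second follows from $\|v^\perp\|\le Ce^{-\ell/2}\|\nabla v^\perp\|$.

Let $\|\cdot\|_s$ be the $H^1$ norm on the set within distance $s$ of the waists. Let $\|u\|=1$ and $\|(H-\lambda)u\|=\epsilon\le1$. Apply \eqref{filt} to $u^\perp$ times a cutoff function of $t$. This gives
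\[
\|u^\perp\|_s\le Ce^{-\ell/2}(\epsilon+\|u^\perp\|_{s+1})\qquad(s+1\le\ell).
\]
By iteration, $\|u^\perp\|_1\le C_j(\epsilon+e^{-j\ell/2})$ for every fixed $j$.

Let $\mathcal V$ be the space of $H^1$ functions that are constant on each waist, and let $H_0$ be the operator of the form restricted to $\mathcal V$. Let $\chi(t)$ equal $1$ near each waist and vanish beyond distance $1$. Then $\tilde u=u-\chi u^\perp$ lies in $\mathcal V$ and in the domain of $H$, so $H_0\tilde u=H\tilde u$. If $\lambda\in\sigma(H)$, we may let $\epsilon\to0$, and we conclude that
\begin{equation}\label{dec}
\mathrm{dist}(\lambda,\sigma(H_0))\le C_je^{-j\ell/2}\qquad(\lambda\in J\cap\sigma(H)).
\end{equation}

\smallskip
{\it Step 3: the structure of $H_0$.}
Cutting along the waists divides $M_L$ into pieces $P_v$, one for each vertex $v$. All are copies of a compact manifold $P$ with one inlet and $N$ outlets, on which $\Gamma$ acts by isometries preserving $\beta$. Let $H_P$ be the Dirichlet operator on $P$, and $H_P^\Gamma$ its restriction to invariant functions.

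A fundamental domain for $\Gamma$ consists of one copy of $Y$ and $O(L)$ cells that are uniformly bi-Lipschitz to Euclidean boxes of bounded diameter. The oscillation of $\beta$ on each cell is bounded. By Neumann bracketing, $H_P^\Gamma$ has at most $CL$ eigenvalues below $1+\max J$, and $H_P$ has at most $CLN$.

Let $M_v$ be the union of $P_v$ and the pieces of all descendants of $v$. The action of $\Gamma$ on $P_v$ extends to $M_v$, where it permutes the sets $M_{v'}$ of the children $v'$. Extend it by the identity outside $M_v$, and let $\Gamma_v$ be the resulting group of unitary operators. The underlying maps are discontinuous only along one waist. So they preserve $\mathcal V$ and the form, and $\Gamma_v$ commutes with $H_0$.

Let $\mathcal R_v\subset L^2(M_v)$ be the subspace fixed by $\Gamma_v$ and by the groups of all descendants of $v$. Put
\[
\mathcal S_v=L^2(P_v)\oplus\bigoplus_{v'\text{ child of }v}\mathcal R_{v'},\qquad\mathcal N_v=\mathcal S_v\ominus\mathcal R_v .
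\]
Let $F_i\subset L^2(M_L)$ be the subspace fixed by all $\Gamma_v$ of generation at least $i$. The $F_i$ reduce $H_0$, increase with $i$, and have dense union. Their intersection is zero, since a function in it has the same norm on the infinitely many pieces of each generation.

Moreover, $F_{i+1}\ominus F_i$ is the sum of the $\mathcal N_v$ of generation $i$. Each such $\mathcal N_v$ is the image of $F_{i+1}$ under the identity minus the average over $\Gamma_v$, so it reduces $H_0$. Hence $H_0$ is a direct sum of copies of one operator $H_{\mathcal N}$.

Let $B$ and $H_{\mathcal S}$ be the operators of the form on $\mathcal R_v\cap\mathcal V$ and $\mathcal S_v\cap\mathcal V$, where functions are extended by zero outside $M_v$. Then $H_{\mathcal S}=B\oplus H_{\mathcal N}$. Requiring functions to vanish on the outlets of $P_v$ imposes $N$ linear conditions, and turns $H_{\mathcal S}$ into $H_P\oplus B^{\oplus N}$. The resolvents of these two operators therefore differ by rank at most $N$. So an open interval $I\subset J$ disjoint from $\sigma(B)$ contains at most $N+CLN$ points of $\sigma(H_0)$.

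\smallskip
{\it Step 4: the gap.}
Let $u$ be in the domain of $B$, with $\|u\|=1$ and $\|(B-\lambda)u\|=\epsilon\le1$. The space $\mathcal R_v$ reduces the operator of the form on $L^2(M_v)\cap\mathcal V$. Hence $(H-\lambda)u^0=((B-\lambda)u)^0$ across every filter contained in $M_v$. We work on these filters only.

Apply \eqref{filt} with a cutoff whose first two derivatives are $O(1/\ell)$. This gives $\|u^0\|_{\ell/2}\le C(\epsilon+\ell^{-1})$. Let $\chi$ be another such cutoff, equal to $1$ near the waists and supported within distance $\ell/2$ of them. Then
\[
\|\chi u^0\|\le C(\epsilon+\ell^{-1}),\qquad\|(H-\lambda)(\chi u^0)\|\le C(\epsilon+\ell^{-2}).
\]
The function $u-\chi u^0$ vanishes on all waists and is $\Gamma$-invariant on each piece. It is thus an approximate eigenfunction of a direct sum of copies of $H_P^\Gamma$. It follows that $J\cap\sigma(B)$ lies within $C\ell^{-2}$ of $\sigma(H_P^\Gamma)$.

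At most $CL$ eigenvalues are involved, and $\ell=\delta L$. So for large $L$ there is an open interval $I\subset J$ of length at least $1/(CL)$ that is disjoint from $\sigma(B)$. By Step 3, some $\lambda\in I$ satisfies
\[
\mathrm{dist}(\lambda,\sigma(H_0))\ge\frac1{CL^2N}\ge e^{-C'L}.
\]
Fix $j>2C'/\delta$. Then \eqref{dec} shows that $\lambda\notin\sigma(H)$ for large $L$. This proves \eqref{gap}.

\smallskip
{\it Step 5: conclusion.}
For (i), take $d=n$, $\beta=0$, $\delta$ small and $J\subset[\Lambda,\infty)$, and use \eqref{ent} and \eqref{gap}.

For (ii), take $d=n-1$ and $\delta=1/10$. Let $\beta'=d-1$ on the contracting part. On the expanding part let $\beta'$ be the constant $-(d-1)/10+o(1)$ for which $\beta$ returns to $0$. Then $h=(d-1)\alpha+\beta$ satisfies $h'\ge1/15$ outside the transitions, so $h(t)-h(s)\ge(t-s)/15-C$ for $s\le t$.

We claim that $\inf\sigma(H)$ has a positive lower bound independent of $L$. All integrals below carry the weight $e^\beta$, and $u\in C_0^\infty(M_L)$ is real. On each copy of $Y$, the Poincar\'e and trace inequalities give
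\begin{equation}\label{cell}
\int_Yu^2+\int_{\partial_-Y}u^2\le C_0\Big(\int_Y|\nabla u|^2+\int_{\partial_+Y}u^2\Big).
\end{equation}
Choose $C_1$ with $e^{-h(t)}\int_0^te^h\le C_1-1$ on $[0,T]$, and put
\[
\xi(t)=e^{-h(t)}\Big(C_0C_1e^{h(0)}+\int_0^te^h\Big).
\]
Then $(\xi e^h)'=e^h$, $\xi\le C$, $\xi(0)=C_0C_1$, and $\xi(T)\le C_1$ for large $L$. Integration by parts on a tube yields
\[
\frac12\int_{\rm tube}u^2+C_0C_1\int_{t=0}u^2\le C\int_{\rm tube}|\nabla u|^2+C_1\int_{t=T}u^2 .
\]
Add these inequalities over all tubes to $C_1$ times \eqref{cell} over all copies of $Y$. The boundary terms cancel, and the claim follows.

Now give $M_L\times\R/\Z$ the metric $g+\varsigma^2e^{2\beta}dz^2$. Its Ricci curvature has a lower bound independent of $L$ and $\varsigma$, because $\nabla\beta$ and $\nabla^2\beta$ are bounded. On functions independent of $z$, its Laplacian is $-H$. On their orthogonal complement the spectrum lies above $J$ if $\varsigma$ is small, since $\beta$ is bounded for fixed $L$. So the spectrum of this manifold does not contain $J$.

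After a fixed rescaling, $\Ric\ge-(n-1)$ and $\inf\sigma(-\Delta)\ge\lambda_n$, where $\lambda_n>0$ depends only on $n$. Also $\inf\sigma(-\Delta)\le(n-1)^2/4$ by Theorem~\ref{C}. So a further enlargement of the metric by a bounded factor makes the bottom equal to $\lambda_n$. Since $J$ may be taken arbitrarily high, (ii) follows.\qed

\begin{rem}\label{Q1}\upshape
Question 1 of \cite{mrsv} asks whether $\Ric\ge-(n-1)$ and infinite volume force the spectrum to contain some half-line. A small change in Lott's example \cite{lo} shows that they do not. Let $\lambda_0=\inf\sigma(S)$, let $y_0>0$ be the periodic solution of $Sy_0=\lambda_0y_0$, and put $y=(1+t^2)^{-1/8}y_0$. The metric $dt^2+y^{4/(n-1)}dx^2$ on $\R\times\R^{n-1}/\Z^{n-1}$ has bounded curvature and infinite volume. Since $y\to0$, the nonconstant Fourier modes in $x$ contribute only discrete spectrum. The constant mode gives $-d^2/dt^2+y''/y$, where $y''/y=q-\lambda_0+o(1)$. So $\ess=\sigma(S)-\lambda_0$ has gaps at arbitrarily high energies, and it remains to rescale.
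\end{rem}

\end{document}
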